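\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\rank}{R}
\DeclareMathOperator{\Tens}{T}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large\textbf{Odd cycle tensors without surgery}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Christandl and Zuiddam proved that for odd $k$ the trace of a product of $k$ two-by-two matrices has tensor rank at most $2^k-1$. Their proof performs repeated ``tensor surgery'' on Strassen's algorithm. We obtain the bound from one conjugation of a three-by-three matrix. The argument needs no induction and does not assume Strassen's algorithm, which comes out as the case $k=3$. It gives a closed formula, indexed by the proper colourings of the cycle, and the bound $n^k-n+1$ for matrices of any size $n$. We also prove their two bounds on the exponent of odd cycles, with a single contraction in place of surgery.
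\end{abstract}

\section{Introduction}

This paper gives short proofs of the three main results of Christandl and Zuiddam \cite{CZ19} on the tensors of odd cycles. We start with the smallest matrix size, where the proof of the rank bound takes a few lines.

\subsection{Illustration}

The tensor $\Tens_2(C_k)$ of the $k$-cycle is the multilinear form $\tr(X_1\cdots X_k)$ in $k$ two-by-two matrices. Expanding the trace writes it as a sum of $2^k$ products of linear forms, and we want to use fewer. To $X=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ attach the matrices
\[
B(X)=\begin{pmatrix}-a&-b&0\\-c&-d&0\\a&d&a+d\end{pmatrix},
\qquad
A(X)=\begin{pmatrix}0&d-b&a+b\\a-c&0&c+d\\a&d&0\end{pmatrix}.
\]
To get $A(X)$ from $B(X)$, add the last row to the other rows, and then subtract the other columns from the last column. This is conjugation by a matrix that does not depend on $X$. Since $B(X)$ is block triangular with diagonal blocks $-X$ and $\tr X$, for odd $k$ we get
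\[
\tr(X_1\cdots X_k)=\tr X_1\cdots\tr X_k-\tr\bigl(A(X_1)\cdots A(X_k)\bigr).
\]
Now expand the last trace. Because $A(X)$ has zero diagonal, only index sequences in which cyclic neighbours differ contribute. These are the proper $3$-colourings of the odd cycle, and there are $2^k-2$ of them. So the rank is at most $2^k-1$.

For $k=3$ this gives $1+6=7$ products. Up to sign, $\tr X$ and the six nonzero entries of $A(X)$ are the seven linear forms of Strassen's algorithm \cite{Str69}. For $k=5$ it gives $1+30=31$ products.

\subsection{Main results}

Let $\Tens_n(C_k)$ be the form $\tr(X_1\cdots X_k)$ on $n\times n$ matrices, and write $\rank$ for tensor rank. Cycles always have length at least three.

\begin{theorem*}
For odd $k$ and every $n\geq2$, $\rank(\Tens_n(C_k))\leq n^k-n+1$. In particular, $\rank(\Tens_2(C_k))\leq 2^k-1$.
\end{theorem*}

The case $n=2$ is the first main theorem of \cite{CZ19}. There it comes with a description of the local ranks of the summands, which Theorem~\ref{thm:rank} also contains.

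The other two main theorems of \cite{CZ19} concern the exponent $\omega_k$ of $\Tens_2(C_k)$ and the dual exponent $\alpha$ of matrix multiplication. Both are defined in Section~\ref{sec:prelim}.

\begin{theorem*}
For odd $k$ and $\ell$, $\omega_{k+\ell-1}\leq\omega_k+\omega_\ell$.
\end{theorem*}

\begin{theorem*}
For odd $k$, $\omega_k\leq k-\alpha\bigl(1+\frac{1-\alpha}{k-1+\alpha}\bigr)\leq k-\alpha$.
\end{theorem*}

Both follow from the fact that two cycles with a common vertex restrict to one long cycle. All proofs are self-contained.

\subsection{Connections to other work}

The bound $\rank(\Tens_2(C_5))\leq31$ was found with computer assistance by Buhrman, Christandl and Zuiddam \cite{BCZ17}. The proof for all odd $k$ in \cite{CZ19} takes Strassen's decomposition as given. It passes from $C_k$ to $C_{k+2}$ by splitting a tensor leg in every summand, treating two kinds of summands separately, and substituting Strassen's decomposition again.

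The closest earlier work on our formula is by Grochow and Moore \cite{GM16,GM17}. For the triangle, they obtain $n^3-n+1$ summands: one product of traces, and one summand for each ordered triple of distinct vertices of a regular simplex. For $k=3$ our formula is essentially theirs in other coordinates, and theirs was our starting point. They verify it by multiplying out and cancelling the mixed terms with the identities of a $2$-design. Ikenmeyer and Lysikov \cite{IL17} give a different conceptual proof of Strassen's algorithm. It is classical that a complex matrix of trace zero is similar to one with zero diagonal \cite{Sho36}; what we use is that one similarity serves the whole family $B(X)$. To our knowledge, this argument and the resulting formula for $k\geq5$ are new.

For the exponent bounds our contribution is more modest. The contraction we use is entanglement swapping \cite{ZZHE93}, a standard operation, and the final cyclic symmetrisation is the one in \cite{CZ19}. What we remove is the surgery map and the analysis of individual summands. The covering argument of \cite[Section~3.3]{CZ19}, which uses a distillation theorem, reaches only $k-\alpha$. Covering followed by swapping gives the full bound.

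Zhou \cite{Zho26} recently used the same contraction to prove $\omega_k\leq k-1+\frac1{k+1}$, and Anand \cite{Ana26} obtains $\omega_5=49/12$. These bounds are numerically stronger. They rest on Strassen's spectral duality and on an extension of the polynomial method behind $\omega\leq9/4$ \cite{Ope26}, and they do not address the rank of the single tensor $\Tens_2(C_k)$.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rank} proves the rank bound and Section~\ref{sec:exp} the exponent bounds. These two subsections can be read independently.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis of $\CC^n$.

\subsection{Graph tensors}

Consider a multigraph in which every edge $f$ has a positive integer weight $w_f$. Its tensor has one leg for each vertex and is given by
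\[
\sum_{i\in\prod_f[w_f]}\ \bigotimes_{v}\Bigl(\bigotimes_{f\ni v}e_{i_f}\Bigr).
\]
The Kronecker product of two tensors with the same number of legs is their tensor product with corresponding legs merged. For graph tensors it is the tensor of the disjoint union of the edge sets. Parallel edges may be replaced by one edge carrying the product of their weights, and an isolated vertex only adds a one-dimensional leg.

The cycle $C_k$ consists of the path $1,2,\dots,k$ and the closing edge $\{1,k\}$. Let $\Tens_{n,m}(C_k)$ be its tensor when the path edges have weight $n$ and the closing edge has weight $m$, and put $\Tens_n(C_k)=\Tens_{n,n}(C_k)$. The tensor $\Tens_{n,m}(C_3)$ is the matrix multiplication tensor $\langle n,n,m\rangle$.

Reading $u\otimes v\in\CC^n\otimes\CC^n$ as the linear form $X\mapsto u^\tp Xv$ identifies $\Tens_n(C_k)$ with $\tr(X_1\cdots X_k)$. The \emph{local rank} of a linear form in $X$ is the rank of its coefficient matrix. Thus $u^\tp Xv$ has local rank $1$ when $u,v\neq0$, and $\tr X$ has local rank $n$.

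\subsection{Tensor rank and exponent}

A \emph{simple} tensor is a tensor product of vectors, one for each leg. Equivalently, it is a product of linear forms, one in each argument. The \emph{rank} $\rank(t)$ is the least number of simple tensors with sum $t$. A \emph{restriction} of $t$ is obtained by applying a linear map to each leg; lowering an edge weight is an example. Restrictions and Kronecker products of simple tensors are simple. So rank does not increase under restriction and is submultiplicative under Kronecker products.

The $j$th Kronecker power of $\Tens_2(C_k)$ is $\Tens_{2^j}(C_k)$, and the \emph{exponent} of the cycle is
\[
\omega_k=\lim_{j\to\infty}\tfrac1j\log_2\rank(\Tens_{2^j}(C_k)).
\]
The limit exists by submultiplicativity, and $\omega=\omega_3$ is the exponent of matrix multiplication. For every integer $N\geq2$,
\begin{equation}\label{eq:single}
\omega_k\leq\log_N\rank(\Tens_N(C_k)),
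\end{equation}
because $\Tens_{2^j}(C_k)$ is a restriction of the $\lceil j/\log_2N\rceil$th power of $\Tens_N(C_k)$.

For $\gamma\geq0$ let
\[
\omega(1,1,\gamma)=\inf\{\beta:\rank(\langle n,n,\lfloor n^\gamma\rfloor\rangle)=O(n^\beta)\}.
\]
The \emph{dual exponent} $\alpha$ is the supremum of the $\gamma$ with $\omega(1,1,\gamma)=2$. Viewing $\langle n,n,m\rangle$ as a matrix, with one leg against the other two, shows that its rank is at least $\max(n^2,nm)$. Hence $\omega(1,1,0)=2$ and $0\leq\alpha\leq1$.

\section{Odd cycles}

\subsection{Tensor rank}\label{sec:rank}

Let $\one\in\CC^n$ be the all-ones vector. For an $n\times n$ matrix $X$ with diagonal $\delta=(x_{11},\dots,x_{nn})^\tp$, define the $(n+1)\times(n+1)$ matrix
\[
A(X)=\begin{pmatrix}\one\delta^\tp-X&X\one\\ \delta^\tp&0\end{pmatrix}.
\]
It depends linearly on $X$ and has zero diagonal. For distinct $i,j\in[n]$, the remaining entries are
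\begin{equation}\label{eq:entries}
A(X)_{ij}=(e_j-e_i)^\tp Xe_j,\qquad
A(X)_{i,n+1}=e_i^\tp X\one,\qquad
A(X)_{n+1,j}=e_j^\tp Xe_j.
\end{equation}

\begin{theorem}\label{thm:rank}
Let $k\geq3$ be odd and $n\geq2$. Let $P$ be the set of $c\in[n+1]^k$ with $c_j\neq c_{j+1}$ for all $j\in[k]$, where $c_{k+1}=c_1$. Then $|P|=n^k-n$ and
\begin{equation}\label{eq:main}
\tr(X_1\cdots X_k)=\prod_{j=1}^k\tr X_j\;-\;\sum_{c\in P}\,\prod_{j=1}^kA(X_j)_{c_jc_{j+1}}.
\end{equation}
So $\Tens_n(C_k)$ is a sum of $n^k-n+1$ simple tensors. One of them has local rank $n$ at every leg, and the other $n^k-n$ have local rank $1$ at every leg.
\end{theorem}

\begin{proof}
Since $\delta^\tp\one=\tr X$, block multiplication gives
\[
A(X)=
\begin{pmatrix}I&\one\\0&1\end{pmatrix}
\begin{pmatrix}-X&0\\ \delta^\tp&\tr X\end{pmatrix}
\begin{pmatrix}I&-\one\\0&1\end{pmatrix}.
\]
The outer factors are inverse to each other and the middle factor is block triangular. Therefore
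\[
\tr\bigl(A(X_1)\cdots A(X_k)\bigr)=(-1)^k\tr(X_1\cdots X_k)+\prod_{j=1}^k\tr X_j.
\]
The left side is the sum over $P$ in \eqref{eq:main}, because $A(X)$ has zero diagonal. As $k$ is odd, \eqref{eq:main} follows.

The forms in \eqref{eq:entries} have local rank $1$ and take the value $1$ at $X=I$. So setting every $X_j=I$ in \eqref{eq:main} gives $n=n^k-|P|$.
\end{proof}

\begin{remark}
The proof uses no division, so \eqref{eq:main} holds over every commutative ring. Grochow and Moore \cite{GM17} asked for a transparent proof of Strassen's bound with this property. We do not claim that $n^k-n+1$ is optimal. For example, it equals $1021$ for $\Tens_4(C_5)$, whose rank is at most $937$ by \cite{CZ19}.
\end{remark}

\subsection{Exponent}\label{sec:exp}

Two edges of equal weight that meet at a vertex can be joined into one by a linear map at that vertex. For two triangles the picture is as follows, where unlabelled edges have weight $n$.
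\[
\begin{tikzpicture}[baseline=1ex,x=0.9cm]
\draw (1,0)--(5,0);
\foreach \i in {1,...,5}{\fill (\i,0) circle (1.5pt) node[below]{\scriptsize$\i$};}
\draw (1,0) to[bend left=50] node[above]{\scriptsize$m$} (3,0);
\draw (3,0) to[bend left=50] node[above]{\scriptsize$m$} (5,0);
\end{tikzpicture}
\quad\leadsto\quad
\begin{tikzpicture}[baseline=1ex,x=0.9cm]
\draw (1,0)--(5,0);
\foreach \i in {1,...,5}{\fill (\i,0) circle (1.5pt) node[below]{\scriptsize$\i$};}
\draw (1,0) to[bend left=30] node[above]{\scriptsize$m$} (5,0);
\end{tikzpicture}
\]

\begin{lemma}\label{lem:join}
For all $k,\ell\geq3$ and $n,m\geq1$,
\[
\rank(\Tens_{n,m}(C_{k+\ell-1}))\leq\rank(\Tens_{n,m}(C_k))\,\rank(\Tens_{n,m}(C_\ell)).
\]
\end{lemma}

\begin{proof}
Let $p=k+\ell-1$. Put the first cycle on the vertices $1,\dots,k$ and the second on $k,\dots,p$. Their Kronecker product is the tensor of the path $1,\dots,p$ with weights $n$, together with the edges $\{1,k\}$ and $\{k,p\}$ of weight $m$. These two edges contribute the factor
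\[
\sum_{i,j\in[m]}(e_i)_1\otimes(e_i\otimes e_j)_k\otimes(e_j)_p,
\]
where the outer subscripts name the legs. At leg $k$, send $e_i\otimes e_j$ to $1$ if $i=j$ and to $0$ otherwise. The factor becomes $\sum_i(e_i)_1\otimes(e_i)_p$, which is an edge $\{1,p\}$ of weight $m$. So $\Tens_{n,m}(C_p)$ is a restriction of the product.
\end{proof}

\begin{theorem}
For odd $k,\ell\geq3$, $\omega_{k+\ell-1}\leq\omega_k+\omega_\ell$.
\end{theorem}

\begin{proof}
Put $n=m=2^j$ in Lemma~\ref{lem:join}, apply $\frac1j\log_2$, and let $j\to\infty$.
\end{proof}

\begin{theorem}
For odd $k\geq3$,
\[
\omega_k\leq\frac{k(k-1)}{k-1+\alpha}=k-\alpha\Bigl(1+\frac{1-\alpha}{k-1+\alpha}\Bigr)\leq k-\alpha.
\]
\end{theorem}

\begin{proof}
Joining $(k-1)/2$ triangles by Lemma~\ref{lem:join} gives
\[
\rank(\Tens_{n,m}(C_k))\leq\rank(\langle n,n,m\rangle)^{(k-1)/2}.
\]
In the Kronecker product of the $k$ rotations of $\Tens_{n,m}(C_k)$, every edge of the cycle has weight $N=n^{k-1}m$. So for $n\geq2$, \eqref{eq:single} yields
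\[
\omega_k\leq\frac{k(k-1)}{2}\cdot\frac{\log\rank(\langle n,n,m\rangle)}{\log(n^{k-1}m)}.
\]
Fix $\gamma\geq0$ with $\omega(1,1,\gamma)=2$, put $m=\lfloor n^\gamma\rfloor$ and let $n\to\infty$. This gives $\omega_k\leq k(k-1)/(k-1+\gamma)$. Such $\gamma$ come arbitrarily close to $\alpha$, which proves the first inequality. The equality is a rearrangement, and the last inequality holds because $0\leq\alpha\leq1$.
\end{proof}

\begin{thebibliography}{ZZHE93}

\bibitem[Ana26]{Ana26}
Emile Anand.
\newblock The asymptotic rank of the five-cycle tensor.
\newblock arXiv:2611.36285, 2026.

\bibitem[BCZ17]{BCZ17}
Harry Buhrman, Matthias Christandl, and Jeroen Zuiddam.
\newblock Nondeterministic quantum communication complexity: the cyclic equality game and iterated matrix multiplication.
\newblock In \emph{ITCS 2017}, pages 24:1--24:18. arXiv:1603.03757.

\bibitem[CZ19]{CZ19}
Matthias Christandl and Jeroen Zuiddam.
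\newblock Tensor surgery and tensor rank.
\newblock \emph{Comput. Complexity}, 28:27--56, 2019. arXiv:1606.04085.

\bibitem[GM16]{GM16}
Joshua A. Grochow and Cristopher Moore.
\newblock Matrix multiplication algorithms from group orbits.
\newblock arXiv:1612.01527, 2016.

\bibitem[GM17]{GM17}
Joshua A. Grochow and Cristopher Moore.
\newblock Designing Strassen's algorithm.
\newblock arXiv:1708.09398, 2017.

\bibitem[IL17]{IL17}
Christian Ikenmeyer and Vladimir Lysikov.
\newblock Strassen's $2\times2$ matrix multiplication algorithm: a conceptual perspective.
\newblock arXiv:1708.08083, 2017.

\bibitem[Ope26]{Ope26}
OpenAI.
\newblock An upper bound of $9/4$ for the matrix multiplication exponent.
\newblock Preprint, \url{github.com/openai/math}, 2026.

\bibitem[Sho36]{Sho36}
Kenjiro Shoda.
\newblock Einige S\"atze \"uber Matrizen.
\newblock \emph{Japan. J. Math.}, 13:361--365, 1936.

\bibitem[Str69]{Str69}
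Volker Strassen.
\newblock Gaussian elimination is not optimal.
\newblock \emph{Numer. Math.}, 13:354--356, 1969.

\bibitem[Zho26]{Zho26}
Huanyi Zhou.
\newblock Asymptotic rank of weighted graph tensors via completely positive bounds.
\newblock arXiv:2610.34273, 2026.

\bibitem[ZZHE93]{ZZHE93}
Marek \.Zukowski, Anton Zeilinger, Michael A. Horne, and Artur K. Ekert.
\newblock ``Event-ready-detectors'' Bell experiment via entanglement swapping.
\newblock \emph{Phys. Rev. Lett.}, 71:4287--4290, 1993.

\end{thebibliography}

\end{document}
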